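# Optical-area bounds for static black hole shadows without spherical symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

The shadow of a static spherical black hole is fixed by the smallest optical area of a round sphere. We extend this law to static black holes with no spatial symmetry. Let $\mathcal A_*$ be the least optical area of a surface enclosing the horizon, and let $\bar\sigma$ be the shadow area averaged over viewing directions. Then $\bar\sigma\le\mathcal A_*/4$, and equality requires a photon surface. A version of this inequality holds at finite distance. Under the null energy condition, the shadow area in every direction is at least the horizon area. Under the strong energy condition, $\bar\sigma<32\pi M^2$, where $M$ is the mass. We obtain the sharp bound $\bar\sigma\le27\pi M^2$ when the exterior admits a foliation by stationary surfaces of weighted areas. This foliation exists for every geometry close to Schwarzschild on $r\ge5M/2$, whatever its interior. We do not prove the constant 27 in general. In spherical symmetry, the null energy condition alone gives the sharp bounds $\tfrac{3\sqrt3}{2}r_{\rm h}\le b_{\rm sh}\le3\sqrt3M$ on the shadow radius.

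## I. Introduction

A black hole shadow is the set of directions on an observer's sky whose light rays, traced backward, approach the horizon [1]. For the metric $-A\,dt^2+B\,dr^2+C\,d\Omega^2$, Vertogradov, Lobos, Övgün and Pantig [2] expressed its size through the optical areas $\mathcal A_{\rm opt}=4\pi C/A$ of the symmetry spheres. If $\mathcal A_*$ is their infimum between the observer and the horizon, then

$$
\pi b_{\rm sh}^2=\frac{\mathcal A_*}{4},\qquad \sin^2\alpha_{\rm sh}=\frac{\mathcal A_*}{\mathcal A_{\rm opt}(r_{\rm o})}. \tag{1.1}
$$

Their derivation rests on conservation of angular momentum, and they left nonspherical geometries open.

Energy conditions restrict the spherical shadow. Yang and Lü [3] proved the bound $b_{\rm sh}\le3\sqrt3M$, proposed in Ref. [4], using the weak and strong energy conditions together. The weak condition suffices when $C=r^2$ and $AB=1$ [5]. Hod [6] derived $b_{\rm sh}\ge3\sqrt3r_{\rm h}/2$ from the weak condition. Fu and Song [7] extended both bounds to higher dimensions, and their lower bound uses only nonnegative density and the radial null condition.

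Less is known without symmetry. Yang and Lü took the optical area of the outermost photon surface as a measure of shadow size and conjectured that it is at most $108\pi M^2$ [3]. Their supporting argument assumes that such a surface exists and that one Bondi–Sachs chart covers the exterior. They do not claim a complete proof.

Here we bound the shadow that is actually seen, without assuming symmetry, separability or a photon surface. Write $\sigma$ for the apparent shadow area at large distance, $\bar\sigma$ for its average over directions, and $A_{\mathcal H}=4\pi r_{\rm h}^2$ for the horizon area. We obtain five results.

1. The inequality $\bar\sigma\le\mathcal A_*/4$ and its finite-distance form hold without field equations. Equation (1.1) is their equality case (Sec. III).
2. The null energy condition (NEC) gives $\sigma\ge A_{\mathcal H}$ in every direction (Sec. IV).
3. The strong energy condition (SEC) gives $\bar\sigma<32\pi M^2$. The constant decreases to 27 as $r_{\rm h}\to2M$ (Sec. V A).
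4. The SEC gives the sharp bound $\bar\sigma\le27\pi M^2$ under a foliation hypothesis (Sec. V B). The hypothesis holds in a full neighborhood of the Schwarzschild exterior (Sec. VII A).
5. In spherical symmetry, both sharp bounds on $b_{\rm sh}$ follow from the NEC alone (Sec. VII B).

Several tools are borrowed. The flux argument for the first result is that of variational transition-state theory [8] and integral geometry [9]. The second result uses null focusing, whose static form is the volume comparison of Borghini and Fogagnolo [10]. The third combines their isoperimetric inequality with Talenti's level-set method [11]. The fourth uses Harvie's Minkowski inequality [12], which extends Refs. [13], and a differentiation in an exponent modeled on the Herbst argument [14]. Our contribution is the resulting shadow bounds.

We set $G=c=1$.

## II. Optical geometry and the global area minimum

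Consider a static spacetime

$$
ds^2=-N^2dt^2+g \tag{2.1}
$$

over a connected, oriented, complete three-manifold. Its boundary is a compact nonempty horizon $\mathcal H$, possibly disconnected. Both $g$ and $N$ are smooth up to $\mathcal H$, and $N>0$ off $\mathcal H$. The horizon is a minimal surface on which $N=0$ and $\nabla N\ne0$. There is one end, on which

$$
g_{ij}=\delta_{ij}+O(r^{-1}),\qquad N=1-\frac Mr+O(r^{-1-\eta}),\qquad r=|x|,\quad\eta>0. \tag{2.2}
$$

These expansions may be differentiated twice. Thus $M$ is the Komar mass, which equals the ADM mass for the usual matter falloff.

Light rays, parametrized by $t$, are the unit-speed geodesics of the complete optical metric $\tilde g=N^{-2}g$. Quantities without a tilde refer to $g$.

A smooth closed surface $\Sigma$, disjoint from $\mathcal H$, is *enclosing* if $\Sigma\cup\mathcal H$ bounds a compact region. Its outward normal is $\nu$, its mean curvature is $H$, and its area is $|\Sigma|$. Define

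$$
\mathcal A_{\rm opt}(\Sigma)=\int_\Sigma N^{-2}dA,\qquad \mathcal A_*=\inf_{\Sigma\ {\rm enclosing}}\mathcal A_{\rm opt}(\Sigma). \tag{2.3}
$$

The optical mean curvature is $NH-2\partial_\nu N$. It is negative on level sets of $N$ near $\mathcal H$ and positive on large spheres. With these barriers, standard existence and regularity theory [15] shows that a smooth surface attains $\mathcal A_*$.

For $\ell=N^{-1}\partial_t+X$, the spacetime Ricci tensor satisfies

$$
\mathcal E(X)\equiv N R_{\mu\nu}\ell^\mu\ell^\nu=\Delta N+N\,{\rm Ric}(X,X)-\nabla^2N(X,X). \tag{2.4}
$$

The NEC states that $\mathcal E\ge0$ for $|X|=1$. The SEC states this for $|X|\le1$, so it includes $\Delta N\ge0$. Under the SEC, the maximum principle and the divergence theorem give $N<1$, $M>0$, and

$$
\int_\Sigma\partial_\nu N\,dA\le4\pi M \tag{2.5}
$$

for every enclosing surface.

We also need two convexity properties. Along any ray,

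$$
\frac{d^2}{dt^2}\frac1N=\frac{|\nabla N|^2}{N}-\frac{\nabla^2N(\dot x,\dot x)}{N^2}.
$$

The last term is bounded near $\mathcal H$ because $|\dot x|=N$. Hence the right side is at least $\kappa^2/N$ on a collar $\{N\le c_0\}$, for some $\kappa>0$. A ray entering $\{N\le c\}$ at time $t_0$, with $c\le c_0$, therefore obeys

$$
N\le \frac{c}{\cosh\kappa(t-t_0)},\qquad t\ge t_0. \tag{2.6}
$$

It tends to $\mathcal H$, and we call it *captured*.

For $r\ge r_0$ with $r_0$ large, one has $d^2(r^2)/dt^2=2+O(1/r)>1$. A ray moving outward in this region never turns back. For rays leaving the sphere $r=r_0$, integration gives, uniformly,

$$
r^2=t^2+O(t\ln t),\qquad \dot r\to1. \tag{2.7}
$$

## III. Capture flux and the finite-distance area law

Place static observers on an enclosing surface $\Sigma_{\rm o}$. At $x\in\Sigma_{\rm o}$, let $D_x$ be the set of inward directions whose rays are captured without meeting $\Sigma_{\rm o}$ again. On a sphere $r\ge r_0$, this is the whole shadow. With $\alpha$ the angle from the inward normal, set

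$$
f(x)=\frac1\pi\int_{D_x}\cos\alpha\,d\Omega,\qquad \Phi(\Sigma_{\rm o})=\int_{\Sigma_{\rm o}}f\,d\tilde A. \tag{3.1}
$$

Thus $f$ is the fraction of the unit celestial disk covered by $D_x$. A circular shadow centered on the normal has $f=\sin^2\alpha_{\rm sh}$.

Let $\langle f\rangle$ be the optical-area average of $f$ over $\Sigma_{\rm o}$. For every enclosing surface $\Sigma$ strictly inside $\Sigma_{\rm o}$,

$$
\boxed{\ \langle f\rangle=\frac{\Phi(\Sigma_{\rm o})}{\mathcal A_{\rm opt}(\Sigma_{\rm o})}\le\frac{\mathcal A_{\rm opt}(\Sigma)}{\mathcal A_{\rm opt}(\Sigma_{\rm o})}.\ } \tag{3.2}
$$

If equality holds, $\Sigma$ is totally geodesic in $\tilde g$. Its world tube is then a photon surface [16].

To prove Eq. (3.2), give the unit vectors crossing any surface the measure $|\cos\alpha|\,d\Omega\,d\tilde A$. By Liouville's theorem, transport along rays between transverse crossings preserves this measure. The vectors counted in Eq. (3.1) have measure $\pi\Phi$. All inward vectors on $\Sigma$ have measure $\pi\mathcal A_{\rm opt}(\Sigma)$.

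Every counted ray meets $\Sigma$. The unit vectors tangent to $\Sigma$ form a three-dimensional set, whereas the initial vectors form a four-dimensional set. Rays that graze $\Sigma$ therefore have measure zero.

Map each remaining ray to its first crossing of $\Sigma$, which is inward. This map is injective, because following the ray backward to its first meeting with $\Sigma_{\rm o}$ recovers the initial vector. Hence $\Phi\le\mathcal A_{\rm opt}(\Sigma)$. The deficit is $1/\pi$ times the measure of the inward vectors on $\Sigma$ that are not such first crossings.

Suppose the deficit vanishes. Applying Eq. (3.2) to nearby surfaces shows that $\Sigma$ is optically minimal, so its optical second fundamental form is trace-free. If this form is nonzero at a point, some ray tangent there bends toward the inside of $\Sigma$. Nearby rays launched from $\Sigma$ with a small outward tilt then return transversally after a short arc. Their return vectors form an open set of inward vectors, none of which is a first crossing. The deficit would then be positive, so the form vanishes.

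Now take $\Sigma_{\rm o}$ to be the sphere $r=r_{\rm o}\ge r_0$. Captured rays cross each such sphere exactly once, so $\Phi$ does not depend on $r_{\rm o}$. The apparent shadow area is $\sigma(x)=r^2|D_x|$, where $|D_x|$ is the solid angle. Applied to the reversed rays, Eq. (2.7) gives $\cos\alpha\to1$ uniformly on $D_x$ as $r_{\rm o}\to\infty$. The following limit therefore exists:

$$
\bar\sigma\equiv\lim_{r_{\rm o}\to\infty}\frac1{4\pi}\int_{S^2}\sigma(r_{\rm o}\hat n)\,d\hat n=\frac\Phi4 .
$$

Consequently,

$$
\boxed{\ \bar\sigma\le\frac{\mathcal A_*}{4}.\ } \tag{3.3}
$$

Equality forces every minimizer to be a photon surface. In spherical symmetry, Eq. (1.1) shows that equality holds.

## IV. Lower bound from the horizon area

Assume the NEC. Then, uniformly in the viewing direction,

$$
\boxed{\ \liminf_{r\to\infty}\sigma(x)\ge A_{\mathcal H}.\ } \tag{4.1}
$$

To prove this, fix a distant point $x$ and a small $c<c_0$. Choose $\tau$ larger than the optical distance from $x$ to every point of $\{N=c\}$. Let $E$ be the set of directions at $x$ whose rays minimize optical length up to time $\tau$ and lie in $\{N\le c\}$ at that time. By Eq. (2.6), $E\subset D_x$.

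Consider a segment normal to $\mathcal H$ that joins $\{N=c\}$ to $\mathcal H$. The optical distance from $x$ starts below $\tau$ and diverges along it, so some point of the segment is at distance $\tau$. By the Hopf–Rinow theorem, that point is the endpoint of a ray in $E$. The nearest-point projection therefore maps these endpoints onto $\mathcal H$.

This projection expands $g$-areas by at most $1+o(1)$ as $c\to0$. The area formula gives

$$
A_{\mathcal H}\le[1+o(1)]\int_EJ\,d\Omega, \tag{4.2}
$$

where $J$ is the physical cross-sectional area of the beam per unit solid angle at time $\tau$.

Use the affine parameter $d\lambda=N^2dt/N(x)$, so that $\sqrt J=\lambda+o(\lambda)$ at the vertex. Minimizing rays have no conjugate point before $\tau$. The Raychaudhuri equation and the NEC give $d^2\sqrt J/d\lambda^2\le0$. Hence $J\le\lambda^2$.

It remains to estimate $\lambda$. A ray in $E$ is minimizing, so it reaches $\{N=c_0\}$ at a time $t_0\le r+O(\ln r)$, where $r=|x|$. For any $\delta>0$, it spends a bounded time in the compact set $\{N^2\ge1+\delta\}$. After $t_0$, Eq. (2.6) bounds $\int N^2dt$ by $c_0^2/\kappa$. Thus

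$$
\lambda\le\frac{(1+\delta)\,[r+O(\ln r)]+C_\delta}{N(x)},
$$

with constants independent of $c$, $\tau$ and the direction of $x$. Insert this in Eq. (4.2). Letting $c\to0$, then $r\to\infty$, then $\delta\to0$ proves Eq. (4.1).

## V. Upper bounds from the mass

The SEC is assumed throughout this section.

### A. Arbitrary static geometry

We will find that $r_{\rm h}\le2M$. Define $k\in(0,1]$ by

$$
\frac{r_{\rm h}}{2M}=\frac{k(2+k^3)}{1+2k^3}. \tag{5.1}
$$

The right side increases from 0 to 1, since its derivative is $2(1-k^3)^2/(1+2k^3)^2$. The bound is

$$
\boxed{\ \bar\sigma\le\frac{\mathcal A_*}{4}\le4\pi M^2\,\frac{(2+k^3)^3}{(1+k^3)^2}<32\pi M^2.\ } \tag{5.2}
$$

The $k$-dependent expression decreases to the Schwarzschild value $27\pi M^2$ at $k=1$.

The proof uses the asymptotically flat case of Theorem A of Ref. [10]. For a geometry as in Sec. II obeying the NEC, a compact region $K$ with smooth boundary $\mathcal H\cup\Sigma$ satisfies

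$$
|\Sigma|^{3/2}-A_{\mathcal H}^{3/2}\ge3\sqrt{4\pi}\int_K N\,dV. \tag{5.3}
$$

The region need not be connected, since thin tubes can join its components at arbitrarily small cost.

For $0\le s<1$, define

$$
V(s)=\int_{\{N^2\le s\}}N\,dV,\qquad \rho(s)^3=r_{\rm h}^3+\frac{3V(s)}{4\pi},\qquad b^2=\frac{\mathcal A_*}{4\pi}.
$$

By Sard's theorem, for almost every $s$ the level set $\{N^2=s\}$ is a regular enclosing surface. Write its area as $4\pi a(s)^2$. Equations (5.3) and (2.3) give, respectively,

$$
a\ge\rho,\qquad a^2\ge b^2s. \tag{5.4}
$$

The coarea formula, the Cauchy–Schwarz inequality and Eq. (2.5) give

$$
V'=\frac12\int_{\{N^2=s\}}\frac{dA}{|\nabla N|}\ge\frac{(4\pi a^2)^2}{8\pi M},\qquad\text{so}\qquad(\rho^3)'\ge\frac{3a^4}{2M}. \tag{5.5}
$$

The increment of a nondecreasing function is at least the integral of its derivative. We may therefore integrate these inequalities across critical values.

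Using $a\ge\rho$ in Eq. (5.5) gives $(-1/\rho)'\ge1/(2M)$. Integration over $(s,1)$ and over $(0,s)$ yields

$$
1-s\le\frac{2M}{\rho(s)}\le\frac{2M}{r_{\rm h}}-s. \tag{5.6}
$$

In particular $r_{\rm h}\le2M$, in agreement with Ref. [12]. Using $a^2\ge b^2s$ instead gives, for $s_1<s_2$,

$$
b^4(s_2^3-s_1^3)\le2M\left[\rho(s_2)^3-\rho(s_1)^3\right]. \tag{5.7}
$$

For $k<1$, choose $s_2=1/(2+k^3)$ and $s_1=k^2s_2$. Equations (5.1) and (5.6) give

$$
\rho(s_2)\le2M\frac{2+k^3}{1+k^3},\qquad \rho(s_1)\ge2Mk\,\frac{2+k^3}{1+k^3}.
$$

Equation (5.7) becomes

$$
b^4\frac{1-k^6}{(2+k^3)^3}\le(2M)^4\frac{(2+k^3)^3}{(1+k^3)^3}(1-k^3),
$$

which is Eq. (5.2). If $r_{\rm h}=2M$, the same estimates hold for every $k<1$, and we let $k\to1$.

### B. Sharp bound from a family of weighted areas

The optical area is the member $p=2$ of the family $\int_\Sigma N^{-p}dA$. A surface is stationary for this functional when

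$$
H=p\,\partial_\nu\ln N. \tag{5.8}
$$

A *balanced foliation* is a smooth family of enclosing surfaces $\Sigma_p$, $2\le p<\infty$, that satisfy Eq. (5.8) with $H>0$. The leaves must move outward with positive speed and sweep out the exterior of $\Sigma_2$. In Schwarzschild spacetime they are the spheres of radius

$$
r_p=\tfrac12(p+4)M.
$$

If a balanced foliation exists, then

$$
\boxed{\ \bar\sigma\le\tfrac14\mathcal A_{\rm opt}(\Sigma_2)\le27\pi M^2.\ } \tag{5.9}
$$

Equality in the second inequality requires the exterior of $\Sigma_2$ to be the Schwarzschild region $r\ge3M$.

To prove Eq. (5.9), we first bound the physical area of each leaf. The normal field of the foliation has divergence $H>0$. By the divergence theorem, every leaf is outward minimizing: no surface surrounding it has smaller area. For an outward-minimizing surface with $H>0$ and $\partial_\nu N>0$, Harvie's inequality [12] reads

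$$
\int_\Sigma NH\,dA\ge8\pi(r_\Sigma-2M),\qquad|\Sigma|=4\pi r_\Sigma^2. \tag{5.10}
$$

The Appendix proves it under our hypotheses. By Eqs. (5.8) and (2.5), the left side is at most $4\pi pM$ on $\Sigma_p$. Therefore

$$
|\Sigma_p|\le4\pi r_p^2. \tag{5.11}
$$

This does not yet bound the optical area, because $N$ varies over the leaf. We control that variation by differentiating in $p$. Let $F(p)=\int_{\Sigma_p}N^{-p}dA$. By stationarity, the motion of the leaf does not contribute to $F'$. Jensen's inequality for $w\ln w$ then gives

$$
pF'=\int_{\Sigma_p}N^{-p}\ln(N^{-p})\,dA\ge F\ln\frac{F}{|\Sigma_p|}. \tag{5.12}
$$

The Schwarzschild function

$$
F_S(p)=4\pi r_p^2\left(1+\frac4p\right)^{p/2}
$$

satisfies $pF_S'=F_S\ln[F_S/(4\pi r_p^2)]$. Hence $Q=\ln(F/F_S)$ obeys

$$
p^2\left(\frac Qp\right)'=pQ'-Q\ge\ln\frac{4\pi r_p^2}{|\Sigma_p|}\ge0. \tag{5.13}
$$

Equation (5.11) also gives $Q/p\le-\ln\min_{\Sigma_p}N$. The right side tends to zero because the leaves recede to infinity. Since $Q/p$ is nondecreasing, $Q\le0$ for all $p$. Thus $F(2)\le F_S(2)=108\pi M^2$, and Eq. (5.9) follows from Eq. (3.3).

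Suppose now that $Q(2)=0$. Then $Q\equiv0$, and Eqs. (2.5) and (5.10)–(5.12) are equalities on every leaf. Each leaf is a level set with area $4\pi R^2$ and $N^2=1-2M/R$, where $R=r_p$. Moreover, $\Delta N=0$ outside $\Sigma_2$.

The normal speed $\varphi$ is proportional to $1/|\nabla N|$ on each leaf, so $\varphi H$ is constant there by Eq. (5.8). With parameter $\tau=2\ln R$, the foliation is therefore an inverse mean curvature flow. Along such a flow,

$$
\frac d{d\tau}\int NH\,dA=\int\left[\frac{NH}2+2\partial_\nu N-\frac{N|\mathrm{II}^\circ|^2+\mathcal E(\nu)}{H}\right]dA,
$$

where $\mathrm{II}^\circ$ is the trace-free second fundamental form. The left side equals $4\pi R$, and so does the sum of the first two terms on the right. Thus $\mathrm{II}^\circ=0$, and the leaf metrics are $R^2\gamma$ with $\gamma$ fixed.

Because $N$ is harmonic, $R^2|\nabla N|$ is constant along the normal lines. Its limit is $M$ by Eq. (2.2). It follows that $g=dR^2/N^2+R^2\gamma$. Curvature decay at infinity forces $\gamma$ to have unit Gaussian curvature, and the distant level sets are spheres. The exterior is Schwarzschild.

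## VI. Domain of validity

The results concern geometric capture in a static spacetime with transparent matter. They do not describe image brightness or rotating black holes.

The proof of Eq. (3.2) uses only that rays are geodesics of a Riemannian metric. At fixed frequency, it also applies to a static isotropic medium of refractive index $n>0$, with $\tilde g$ replaced by $n^2\tilde g$. The energy-condition bounds concern null geodesics of the spacetime metric.

The lower bound holds in each direction, whereas the upper bounds hold on average. We do not claim that the constants in Eqs. (4.1) and (5.2) are optimal. The foliation hypothesis enters Sec. V B because a general minimizer of $\int N^{-p}dA$ need not be outward minimizing for $g$. We have not removed this hypothesis.

## VII. Implementation of the optical-area bounds

### A. Nonspherical deformations of the Schwarzschild exterior

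Let $(g_S,N_S)$ be the Schwarzschild data of mass $M$, in Cartesian coordinates built from the areal radius. Suppose that on $r\ge5M/2$, for $0\le j\le4$,

$$
|\partial^j(g-g_S)|\le\epsilon r^{-j},\qquad|\partial^j(N-N_S)|\le\epsilon Mr^{-1-j}. \tag{7.1}
$$

There is a universal $\epsilon_0>0$ such that a balanced foliation exists whenever $\epsilon<\epsilon_0$. Every such black hole obeying the SEC therefore has $\bar\sigma\le27\pi M^2$. No closeness is required for $r<5M/2$.

To construct the leaves, rescale lengths by $r_p$ and work on $0.9\le r/r_p\le1.1$. The rescaled backgrounds $(r_p^{-2}g_S,\ p\ln N_S)$ form a compact smooth family for $2\le p\le\infty$. The limit at $p=\infty$ is the flat metric with the function $-2/|y|$, where $y=x/r_p$. Since $pM/r_p\le2$, the perturbation is $O(\epsilon)$ in $C^4$, uniformly in $p$.

On Schwarzschild spheres,

$$
H-p\,\partial_\nu\ln N_S=\frac{2(r-r_p)}{r^2N_S}.
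$$

The linearization of Eq. (5.8) under a normal displacement is therefore $r_p^{-2}(-\Delta_{S^2}+2)$. After rescaling, this is the same invertible operator for every $p$.

The implicit function theorem gives locally unique solutions $r=r_p(1+\zeta_p)$. They are smooth in $p$ and satisfy $\|\zeta_p\|_{C^{2,1/2}}\le C\epsilon$ uniformly. For small $\epsilon$, Eq. (7.1) gives $\partial_\nu N>0$ on them, and hence $H>0$.

Differentiating Eq. (5.8) in $p$ gives an equation for the normal speed:

$$
-\Delta_{\Sigma_p}\varphi+p\,\nabla\ln N\cdot\nabla_{\Sigma_p}\varphi+\frac{2+O(\epsilon)}{r_p^2}\,\varphi=\partial_\nu\ln N>0.
$$

The left side would be nonpositive at a nonpositive minimum of $\varphi$, so $\varphi>0$. The graphs increase strictly with $p$ and tend to infinity. They form a balanced foliation.

The class includes geometries with no spatial symmetry. For example, surround a black hole by a dilute spherical shell of orbiting particles. The SEC is strict within the shell, so it survives every sufficiently small deformation compactly supported there.

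### B. Spherical black holes under the null energy condition

With $d\lambda=\sqrt{AB}\,dr$ and $R^2=C$, a spherical metric becomes

$$
ds^2=-A\,dt^2+\frac{d\lambda^2}{A}+R^2d\Omega^2 .
$$

Assume the standard differentiable falloff $R=\lambda+O(\lambda^{-\eta})$ and $A=1-2M/\lambda+O(\lambda^{-1-\eta})$. Then the NEC implies

$$
\boxed{\ \frac{3\sqrt3}{2}\,r_{\rm h}\le b_{\rm sh}\le3\sqrt3M.\ } \tag{7.2}
$$

Schwarzschild spacetime saturates both sides. The energy density is allowed to be negative.

To prove this, set $U=A/R^2$ and $P=ARR'-R^2A'/2$, with primes denoting $d/d\lambda$. Then $U'=-2P/R^4$, and Eq. (1.1) gives $b_{\rm sh}^{-2}=\max U$. The radial and tangential values of $\mathcal E/N$ are $-2AR''/R$ and $(1-P')/R^2$. The NEC therefore gives

$$
R''\le0,\qquad P'\le1. \tag{7.3}
$$

At infinity, $R'\to1$, $R-\lambda\to0$ and $P-\lambda\to-3M$. It follows that

$$
R'\ge1,\qquad 0<R\le\lambda,\qquad P\ge\lambda-3M.
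$$

Since $P<0$ at the horizon, the sphere $\lambda=3M$ lies outside it. Hence

$$
U(3M)=\int_{3M}^\infty\frac{2P}{R^4}\,d\lambda\ge\int_{3M}^\infty\frac{2(\lambda-3M)}{\lambda^4}\,d\lambda=\frac1{27M^2},
$$

which proves the upper bound.

For the lower bound, shift $\lambda$ so that the horizon is at $\lambda=r_{\rm h}$. Now $R\ge\lambda$. Let $\lambda_*$ maximize $U$, so that $P(\lambda_*)=0$. If $\lambda_*\ge3r_{\rm h}/2$, use $P\le\lambda-\lambda_*$ for $\lambda\ge\lambda_*$ to obtain

$$
U(\lambda_*)\le\int_{\lambda_*}^\infty\frac{2(\lambda-\lambda_*)}{\lambda^4}\,d\lambda=\frac1{3\lambda_*^2}\le\frac4{27r_{\rm h}^2}.
$$

Otherwise, use $-P\le\lambda_*-\lambda$ for $\lambda\le\lambda_*$ and integrate from the horizon:

$$
U(\lambda_*)\le\int_{r_{\rm h}}^{3r_{\rm h}/2}\frac{3r_{\rm h}-2\lambda}{\lambda^4}\,d\lambda=\frac4{27r_{\rm h}^2}.
$$

Both cases give the lower bound in Eq. (7.2).

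### C. Majumdar–Papapetrou black holes

For a collection of extremal charged black holes,

$$
N=\chi^{-1},\qquad g_{ij}=\chi^2\delta_{ij},\qquad\chi=1+\sum_i\frac{m_i}{|x-x_i|},\qquad M=\sum_im_i.
$$

The horizons are degenerate, but the inequality in Eq. (3.3) does not use nondegeneracy.

The optical metric $\chi^4\delta_{ij}$ is the Brill–Lindquist metric, which is scalar-flat with ADM mass $2M$. Bray's theorem [17] states that the outermost minimal surface of a complete asymptotically flat three-manifold with nonnegative scalar curvature and mass $m$ has total area at most $16\pi m^2$. Here that surface encloses every $x_i$, so

$$
\bar\sigma\le16\pi M^2 \tag{7.4}
$$

for any number and arrangement of holes. A single hole has $b_{\rm sh}=4M$ and attains the bound.

## VIII. Conclusions

Without spherical symmetry, the optical-area law becomes an inequality whose deficit is a flux of rays through the minimizing surface. For every black hole of Sec. II obeying the strong energy condition,

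$$
A_{\mathcal H}\le\bar\sigma\le\frac{\mathcal A_*}{4}<32\pi M^2 .
$$

The last constant improves to the sharp value 27 when a balanced foliation exists. The Schwarzschild exterior is therefore a local maximizer of mean shadow area at fixed mass, with no symmetry imposed on the competitors. Whether it is the global maximizer remains open.

## Appendix: The Minkowski inequality

We prove Eq. (5.10) using the weak inverse mean curvature flow of Huisken and Ilmanen [18]. Their Theorem 3.1 and its proof provide smooth functions $u_\varepsilon$, on domains exhausting the exterior of $\Sigma$, such that

$$
{\rm div}X=W,\qquad X=\frac{\nabla u_\varepsilon}{W},\qquad W=\sqrt{|\nabla u_\varepsilon|^2+\varepsilon^2},\qquad u_\varepsilon|_\Sigma=0.
$$

Their gradients are locally uniformly bounded up to $\Sigma$. A subsequence converges locally uniformly to a proper function $u\ge0$. Since $\Sigma$ is outward minimizing, their Lemma 1.6 shows that $\partial\{u<\tau\}$ has outer area $e^\tau|\Sigma|$ for $\tau>0$.

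Set $\delta=1-|X|^2=\varepsilon^2/W^2$ and

$$
Z=N(WX-\nabla_XX)+(X\cdot\nabla N)X-\nabla N,\qquad q=\delta\,X\cdot\nabla W=\varepsilon^2-{\rm div}\frac{\varepsilon^2X}{W}.
$$

Because $|\varepsilon^2X/W|\le\varepsilon$, integration by parts shows that $q$ integrates to $O(\varepsilon)$ against uniformly Lipschitz functions with fixed compact support. Direct differentiation gives

$$
{\rm div}Z=N\left[W^2-{\rm tr}\big((\nabla X)^2\big)\right]+2\nabla u_\varepsilon\cdot\nabla N-\mathcal E(X),
$$

$$
Z\cdot\nabla u_\varepsilon=N|\nabla u_\varepsilon|^2-Nq-\delta\,\nabla u_\varepsilon\cdot\nabla N .
$$

The last term is $O(\varepsilon)$.

Let $\Pi=I-X\otimes X$. The matrix $\nabla X$ is similar to the symmetric matrix $Y=\Pi^{1/2}(\nabla^2u_\varepsilon)\Pi^{1/2}/W$, which has trace $W$ and satisfies $WY(X,X)=q$. Expanding $|Y-W\Pi/2|^2\ge0$ gives $|Y|^2\ge W^2/2-q-\varepsilon^2/4$. The SEC then implies

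$$
{\rm div}Z\le\tfrac12N|\nabla u_\varepsilon|^2+2\nabla u_\varepsilon\cdot\nabla N+Nq+O(\varepsilon^2).
$$

On $\Sigma$ the field $X$ is normal, so $Z\cdot\nu=|X|^2NH-\delta\,\partial_\nu N\le NH$.

Choose a smooth $\psi\ge0$ supported in $[T,2T]$, with $\int\psi=1$ and $\int|\psi'|=O(1/T)$. Put $\phi(\tau)=e^{-\tau/2}\int_\tau^\infty\psi$, so that $\phi'+\phi/2=-\psi e^{-\tau/2}$.

Integrate ${\rm div}[\phi(u_\varepsilon)Z]$ between $\Sigma$ and a large sphere near which $u>2T+1$. Let $\varepsilon\to0$, using weak lower semicontinuity for the quadratic term. The result is

$$
\int_\Sigma NH\,dA+2\int\phi(u)\,\nabla u\cdot\nabla N\,dV\ge\int\psi(u)e^{-u/2}N|\nabla u|^2dV. \tag{A1}
$$

With $\Psi(\tau)=\int_\tau^\infty\phi$, one has $0\le\Psi(u)\le\Psi(0)\le2$. Since $\Delta N\ge0$,

$$
\int\phi(u)\,\nabla u\cdot\nabla N\,dV=\Psi(0)\int_\Sigma\partial_\nu N\,dA+\int\Psi(u)\,\Delta N\,dV\le8\pi M. \tag{A2}
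$$

The coarea formula gives $\int\psi(u) e^{-u}|\nabla u|\,dV=|\Sigma|$. Let $v(\tau)$ be the volume of $\{u<\tau\}$. The Euclidean isoperimetric inequality on the asymptotic end gives $v(\tau)\le[4\pi r_\Sigma^3/3+o(1)]e^{3\tau/2}$. Thus, as $T\to\infty$,

$$
\int\psi(u)e^{-3u/2}dV=\int\left(\tfrac32\psi-\psi'\right)e^{-3\tau/2}v(\tau)\,d\tau\le2\pi r_\Sigma^3+o(1).
$$

On the support of $\psi(u)$, $N\to1$ uniformly. By the Cauchy–Schwarz inequality, the right side of Eq. (A1) is at least

$$
\frac{|\Sigma|^2}{2\pi r_\Sigma^3}-o(1)=8\pi r_\Sigma-o(1).
$$

Together with Eq. (A2), this proves Eq. (5.10).
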